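\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Mono}{Mono}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\OS}{OS}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Irr}{\mathsf{Irr}}
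\DeclareMathOperator{\IRR}{\mathsf{IRR}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Vc}{\mathcal{V}}

\title{The representation theory of the monoid of all matrices over a finite ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The complex algebra of the monoid of all $n\times n$ matrices over a finite field is semisimple. We study the algebra $\CC\Mat_n(R)$ for an arbitrary finite ring $R$. Its irreducible representations are labeled by a finite $R$-module together with an irreducible representation of its automorphism group. We construct an explicit resolution of each of them and prove a product formula for its dimension. We then describe the quiver of $\CC\Mat_n(R)$. The description is complete, for every $n$, if $R$ is local or commutative, and in particular for $R=\ZZ/m\ZZ$. For other rings it gives all the arrows except those joining two vertices of rank $n$. For every finite ring we also obtain the Cartan matrix and, in a stable range, all the Ext groups between irreducible representations.
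\end{abstract}

\section{Introduction}

The algebra of a finite monoid is seldom semisimple, even over the field $\CC$ of complex numbers. Its study therefore begins with two problems: to find the irreducible representations, and to find the extensions between them, which are recorded in the quiver. Such a problem is regarded as solved when it has been reduced to the representation theory of finite groups. Margolis and Steinberg \cite{MS} found the quiver of every rectangular monoid. Stein \cite{Stein} found the quiver of the monoid of all partial functions on a set by passing to an EI-category, and later treated its wreath products with groups \cite{SteinWreath}. Shahzamanian and Steinberg \cite{SS} treated affine monoids.

For the multiplicative monoid $\Mat_n(R)$ of all $n\times n$ matrices, the case of a finite field is classical. Okni\'nski and Putcha \cite{OP} proved that $\CC\Mat_n(\FF_q)$ is semisimple, Kov\'acs \cite{Kovacs} gave a direct proof, and Kuhn \cite{Kuhn} extended the theorem to functors on vector spaces. Over $\ZZ/4\ZZ$ the monoid is no longer regular and its algebra is no longer semisimple. Steinberg \cite{SteinbergDet} showed that the algebra is Frobenius if $R$ is a Frobenius ring. The work closest to ours is that of Djament and Gaujal \cite{DG}. They classified the simple functors on the projective modules of a finite ring in non-describing characteristic, and proved a conjecture of Djament, Touz\'e and Vespa \cite{DTV} on the polynomial nature of their dimensions. For Boolean matrices, an explicit dimension formula was found by Bouc and Th\'evenaz \cite{BT}. We are not aware of such a formula for finite rings, or of a description of the quiver, even for the rings $\ZZ/p^k\ZZ$.

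\paragraph{}
This paper addresses both problems. The irreducible representations $L_{M,V}(n)$ of $\Mat_n(R)$ are labeled by a finite $R$-module $M$ and an irreducible representation $V$ of $\Aut M$. We prove (Theorem \ref{thm:dim}) that
\[
\dim L_{M,V}(n)=\frac{\dim V}{|\Aut M|}\,|M|^n\prod_S\prod_{i=0}^{\rho_S-1}\Bigl(1-\frac{|\End S|^i}{|S|^n}\Bigr).
\]
Here $S$ runs over the simple $R$-modules, and the integers $\rho_S$ are read off from the fixed vectors in $V$ of certain abelian subgroups of $\Aut M$. The formula also determines the \emph{rank} of the label, which is the least $n$ for which it occurs.

The quiver is governed by the map which sends a monomorphism $W\to M$ with simple cokernel to the formal sum of its retractions. The kernel of this map gives the arrows from $M$ to $W$, and its cokernel gives the arrows from $W$ to $M$. There are no other arrows among the vertices of rank less than $n$. Theorem \ref{thm:quiver} gives all the arrows with at least one such end, for every finite ring. Section \ref{sec:local} completes the quiver when $R$ is local or commutative. For other rings we do not determine the arrows between two vertices of rank $n$. In Section \ref{sec:other} we compute the Cartan matrix for all $R$ and $n$, and the higher Ext groups in a stable range. The case $n=1$ gives the irreducible dimensions and the Cartan matrix for the multiplicative monoid of any finite ring, such as the endomorphism monoid of a finite abelian group.

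All these results come from one resolution (Theorem \ref{thm:resolution}), whose exactness we reduce to the theorem of Okni\'nski and Putcha. Its definition imitates the allowable chains of Goresky and MacPherson \cite{GM}. The passage from the resolution to Ext groups is a parity argument of the kind used by Cline, Parshall and Scott \cite{CPS}.

\section{Preliminaries}

\subsection{Representations}

Representations are complex and finite dimensional, and $\Irr G$ is the set of irreducible representations of a group $G$. The \emph{quiver} of a finite dimensional algebra has a vertex for each simple module, and $\dim\Ext^1(L,L')$ arrows from $L$ to $L'$. Its \emph{Cartan matrix} lists the composition multiplicities of the indecomposable projective modules. We write $\Rad$ and $\Soc$ for the radical and the socle, and call the quotient by the radical the \emph{top}. The vector space with basis $X$ is denoted $\CC X$. For representations of monoids we refer to \cite{SteinbergBook}.

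\subsection{Rings and modules}

Fix a finite unital ring $R$ and put $\Lambda=R/\Rad R$. The letters $M,N,W$ denote finite left $R$-modules. We write $\ell(M)$ for the composition length of $M$ and $G_M$ for its automorphism group. The group $G_M\times G_W$ acts on the set $\Mono(W,M)$ of monomorphisms by $\iota\mapsto g\iota h^{-1}$, and on the set $\Epi(M,W)$ of epimorphisms by $\pi\mapsto h\pi g^{-1}$. The character group $M^\vee=\Hom(M,\CC^\times)$ is a module on the opposite side. We identify $G_{M^\vee}$ with $G_M$ by the inverse transpose.

A \emph{label} is a pair $\lambda=(M,V)$ with $V\in\Irr G_M$, taken up to isomorphism. Its \emph{level} is $\ell(\lambda)=\ell(M)$. Its dual $\lambda^*=(M^\vee,V^*)$ is a label for $R^{op}$. If $\nu=(W,U)$ is another label and $E$ is a representation of $G_M\times G_W$, we write
\[
[E:\lambda,\nu]
\]
for the multiplicity of $V\otimes U^*$ in $E$.

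Let $\Pc$ be the category of finite projective right $R$-modules. For $P\in\Pc$ put $P^*=\Hom_R(P,R)$ and $M(P)=P\otimes_RM$, so that $M(R^n)=M^n$. We always identify
\begin{itemize}
\item an element of $M(P)$ with a module homomorphism $x:P^*\to M$;
\item a character of $M(P)$ with a module homomorphism $\chi:M\to P^\vee$.
\end{itemize}
Thus we can speak of surjective elements and injective characters. The module $P^*$ is projective and $P^\vee$ is injective. The same conventions apply over $\Lambda$, where every module $X$ is projective and $X^*\cong X^\vee$.

\subsection{Functors and monoid representations}

By a \emph{functor} we mean a functor, not necessarily additive, from $\Pc$ to finite dimensional complex vector spaces. Its value $F(n)=F(R^n)$ is a representation of $\Mat_n(R)$. We write $\Hom_n$ and $\Ext_n$ for $\Hom$ and $\Ext$ over $\CC\Mat_n(R)$. The \emph{rank} of a simple functor $L$ is the least $n$ such that $L(n)\neq0$. Since $R^n$ is a retract of $R^{n+1}$, all the later values are also non-zero.

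Evaluation at $R^n$ is truncation by an idempotent, so it has the following standard properties (see \cite[Section 6.2]{Green}). It is exact. It induces a bijection between the simple functors of rank at most $n$ and the irreducible representations of $\Mat_n(R)$. The projective cover of such a functor $L$ is a summand of $\CC\Hom_R(R^n,-)$, and its value is the projective cover of $L(n)$. Consequently we have:

\begin{lem}\label{lem:eval}
Let $F$ be a functor of finite length all of whose simple quotients have rank at most $n$. Then the projective cover of $F$ evaluates to the projective cover of $F(n)$, and $\Hom(F,L)\cong\Hom_n(F(n),L(n))$ for every simple functor $L$ of rank at most $n$.
\end{lem}

The formula $F^*(P^*)=F(P)^*$ defines an exact duality between functors for $R$ and functors for $R^{op}$. It preserves the rank.

We will use the following theorem. It is proved in \cite{OP,Kovacs} for fields. The general case follows because $\Mat_n(\Lambda)$ is a direct product of matrix monoids over fields.

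\begin{thm}[Okni\'nski--Putcha]\label{thm:OP}
If $\Lambda$ is a finite semisimple ring then $\CC\Mat_n(\Lambda)$ is semisimple for every $n$.
\end{thm}

\subsection{Orlik--Solomon algebras}

The submodules of a finite semisimple module $B$ form a geometric lattice under reverse inclusion. We recall the algebra attached to this lattice in \cite[Section 2]{OS}. Take the complex exterior algebra with a generator $\omega_T$ for each maximal submodule $T$, and let $\partial$ be the differential satisfying the graded Leibniz rule and $\partial\omega_T=1$. The algebra $\OS(B)$ is the quotient by the ideal generated by the elements $\partial(\omega_{T_1}\cdots\omega_{T_j})$ with $\ell(B/\bigcap T_i)<j$. It inherits $\partial$, and
\[
\OS(B)=\bigoplus_{B'\subseteq B}\St(B/B').
\]
Here $\St(B/B')$ is spanned by the products $\omega_{T_1}\cdots\omega_{T_j}$ with $\bigcap T_i=B'$, and it lies in degree $\ell(B/B')$. The natural map $\OS(B/B')\to\OS(B)$ is injective, and its image is the sum of the terms indexed by the submodules containing $B'$. In particular $\St(B/B')$ depends only on $B/B'$. (It is the Steinberg representation of $G_{B/B'}$.) For every maximal submodule $T$ we have
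\begin{equation}\label{eq:homotopy}
\omega_T\St(B/B')\subseteq\St(B/(B'\cap T)),\qquad \partial(\omega_Tc)+\omega_T\partial c=c.
\end{equation}
Hence the complex $\OS(B)$ is exact if $B\neq0$, while $\OS(0)=\CC$.

\section{The irreducible representations of $\Mat_n(R)$}

\subsection{Simple functors}

For a module $M$ define $F_M(P)=\CC M(P)$ and
\[
\Delta_M=\bigcap_{0\neq N\subseteq M}\ker(F_M\to F_{M/N}),\qquad
\nabla_M=F_M\Big/\sum_{N\subsetneq M}F_N.
\]
Let $L_M$ be the image of $\Delta_M$ in $\nabla_M$. The group $G_M$ acts on all these functors. For $\lambda=(M,V)$ we put $\Delta_\lambda=\Hom_{G_M}(V,\Delta_M)$, and define $\nabla_\lambda$ and $L_\lambda$ in the same way. Thus $\Delta_M=\bigoplus_VV\otimes\Delta_{M,V}$.

The surjective elements of $M(P)$ form a basis of $\nabla_M(P)$. Sorting all the elements by the length of their image gives a filtration of $F_M$ whose layers, from the bottom up, are
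\begin{equation}\label{eq:filtration}
\bigoplus_{N\subseteq M,\ \ell(N)=j}\nabla_N\qquad(j=0,1,\ldots).
\end{equation}
The group algebra $F_M(P)$ has a second basis, consisting of the primitive idempotents $e_\chi$ of the characters $\chi$ of $M(P)$. A homomorphism of finite abelian groups sends $e_\chi$ to the sum of all $e_{\chi'}$ such that $\chi'$ pulls back to $\chi$. It follows that the $e_\chi$ with $\chi$ injective form a basis of $\Delta_M(P)$.

Evaluating characters on elements gives an isomorphism $F_M^*\cong F_{M^\vee}$ which is natural in $M$. Therefore
\[
\Delta_\lambda^*\cong\nabla_{\lambda^*},\qquad L_\lambda^*\cong L_{\lambda^*}.
\]

The parametrization of the simple functors by labels, in Proposition \ref{prop:simple} and Corollary \ref{cor:complete}, is due to Djament and Gaujal \cite{DG}. We include a proof, which uses characters of a unipotent subgroup as in the theory of rank of Gurevich and Howe \cite{GH}.

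\begin{prop}\label{prop:simple}
\begin{enumerate}
\item $L_\lambda$ is simple. It is contained in every non-zero subfunctor of $\nabla_\lambda$, and dually it is the top of $\Delta_\lambda$.
\item $L_\lambda$ is not a subquotient of a direct sum of functors $F_N$ with $\ell(N)<\ell(\lambda)$.
\item $\Hom(\Delta_W,\nabla_M)=\CC\Iso(W,M)$ and $\Hom(\Delta_W,F_M)=\CC\Mono(W,M)$. In particular the functors $L_\lambda$ are pairwise non-isomorphic.
\item If $R$ is semisimple then $\Delta_M\cong L_M$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $P,Q\in\Pc$. The additive group $\Hom_R(P,Q)=Q\otimes_RP^*$ acts on $P\oplus Q$ by $(p,q)\mapsto(p,q+fp)$, and hence on $F(P\oplus Q)$ for every functor $F$. Its characters, which we call \emph{weights}, are the homomorphisms $P^*\to Q^\vee$. The projection onto a weight space is a linear combination of morphisms of $\Pc$.

The space $F_M(P\oplus Q)=F_M(P)\otimes F_M(Q)$ has the basis $x\otimes e_\chi$, and this vector has weight $\chi x$. So the image of every weight of $F_M$ is a subquotient of $M$. Call $v=x\otimes e_\chi$ \emph{extreme} if $x$ is surjective and $\chi$ is injective. The weight space of an extreme vector $v$ has the basis $\{gv\mid g\in G_M\}$. This weight does not occur in $F_N$ if $\ell(N)<\ell(M)$. Hence the weight space lies in $\Delta_M$ and maps injectively into $\nabla_M$. This shows that $L_\lambda\neq0$ and proves (2).

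We claim that an extreme vector $x\otimes e_\chi$ can be sent to any other extreme vector $x'\otimes e_{\chi'}\in F_M(P'\oplus Q')$ by a linear combination of morphisms. By projectivity and injectivity there are $f:P\to P'$ sending $x$ to $x'$, and $f':Q\to Q'$ pulling $\chi'$ back to $\chi$. Then $f\oplus f'$ sends $x\otimes e_\chi$ to a sum of vectors $x'\otimes e_{\chi''}$, one of which is $x'\otimes e_{\chi'}$. Their weights are distinct because $x'$ is surjective, so a projection proves the claim. Moreover, the morphism $P'\oplus Q'\to Q'$ sends $x'\otimes e_{\chi'}$ to $e_{\chi'}$. Therefore every extreme vector generates $\Delta_M$.

Write $\nabla_\lambda\cong\varepsilon\nabla_M$ for a primitive idempotent $\varepsilon\in\CC G_M$, and let $F$ be a non-zero subfunctor of $\varepsilon\nabla_M$. By the claim, the set of all $a\in\CC G_M$ such that $av$ lies in $F$ is the same for all extreme vectors $v$. Since $G_M$ permutes the extreme vectors, this set is a right ideal, and it is contained in $\varepsilon\CC G_M$. To see that it is non-zero, take $w=\sum c_yy\in F(P)$ with $c_x\neq0$ and choose an injective $\chi:M\to Q^\vee$. The image of $w$ in $F(P\oplus Q)$ is $\sum_{y,\chi'}c_y\,y\otimes e_{\chi'}$, and its component of weight $\chi x$ is $\sum_gc_{gx}\,g(x\otimes e_\chi)\neq0$. Hence the right ideal is all of $\varepsilon\CC G_M$. So $F$ contains $\varepsilon v$, which generates $\varepsilon L_M$. This proves (1).

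The image of a non-zero map $\Delta_W\to\nabla_M$ has a weight with image $W$ and, by the last paragraph, a weight with image $M$. Each of these modules is then a subquotient of the other, so $W\cong M$. The map is determined by its value on an extreme vector, which gives the first equality in (3). By (\ref{eq:filtration}) it follows that $\dim\Hom(\Delta_W,F_M)\leq|\Mono(W,M)|$. The monomorphisms $\iota$ take an extreme vector to the linearly independent vectors $\iota x\otimes\iota e_\chi$, and the second equality follows.

Finally, let $R$ be semisimple and let $Z$ be the kernel of $\Delta_M\to L_M$. For large $n$ the module $\Delta_M(n)$ is generated by an extreme vector, whose weight does not occur in $Z(n)$. By Theorem \ref{thm:OP}, $Z(n)$ is also a quotient of $\Delta_M(n)$. Hence $Z(n)=0$ for all large $n$, so $Z=0$.
\end{proof}

\subsection{A resolution of the simple functors}

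Let $N$ run over the submodules of $M$ such that $M/N$ is semisimple of length $j$, and put
\begin{equation}\label{eq:chains}
C_j=\bigoplus_NF_N\otimes\St(M/N),\qquad \Ac_j=\bigoplus_N\Delta_N\otimes\St(M/N).
\end{equation}
Then $C_\bullet$ is a subcomplex of $F_M\otimes\OS(M/\Rad M)$. Its value at $P$ is the direct sum, over $x\in M(P)$, of the complexes $\OS(M/(\im x+\Rad M))$. So it is exact in positive degrees and $C_0/\partial C_1=\nabla_M$. We call the elements of $\Ac_j$ \emph{allowable} chains. In general $\partial$ does not preserve them. The main step of the paper is the following statement.

\begin{prop}\label{prop:key}
An allowable chain which is a boundary is the boundary of an allowable chain. That is, $\Ac_j\cap\partial C_{j+1}\subseteq\partial\Ac_{j+1}$ for all $j\geq0$.
\end{prop}

\begin{proof}
We prove a more general statement by induction. In this proof tensor products of modules are over $\Lambda$. A \emph{system} consists of
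\begin{itemize}
\item homomorphisms $\psi:X\to Y$ of finite right $\Lambda$-modules and $\varphi:A\to B$ of finite left $\Lambda$-modules;
\item a finite dimensional graded vector space $\Vc=\bigoplus_{y\in Y\otimes B}\Vc_y$;
\item an action of the group $X\otimes A$ on $\Vc$ such that $t\Vc_y=\Vc_{y+(\psi\otimes\varphi)(t)}$.
\end{itemize}
For $B'\subseteq B$ let $\Vc(B')$ be the sum of the $\Vc_y$ with $\im y\subseteq B'$. The group $X\otimes\varphi^{-1}B'$ acts on $\Vc(B')$. Let $\Delta(B')$ be the sum of the eigenspaces whose characters $\eta:\varphi^{-1}B'\to X^\vee$ are injective. The chains and the allowable chains of the system are the elements of
\[
\bigoplus_{B'}\Vc(B')\otimes\St(B/B')\qquad\text{and}\qquad\bigoplus_{B'}\Delta(B')\otimes\St(B/B').
\]

The value of (\ref{eq:chains}) at $P$ arises from a system. Take $X=Y=P/\Rad P$, let $\psi$ be the identity, let $\varphi$ be the natural map $\Soc M\to M/\Rad M$, and let $X\otimes A$ act on $\Vc=F_M(P)$ by translations. For $B'=N/\Rad M$ we have $\Vc(B')=F_N(P)$ and $\varphi^{-1}B'=\Soc N$. A homomorphism is injective if and only if it is injective on the socle, so $\Delta(B')=\Delta_N(P)$.

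We prove the assertion for all systems, by induction on the sum of the lengths of $X,Y,A,B$. If $\Vc$ is a direct sum of graded invariant subspaces, it is enough to treat each summand.

\medskip\noindent\emph{Case 1: $\psi$ and $\varphi$ are bijective.} Then $\Vc$ is a direct sum of copies of $\CC(X\otimes A)$. So we are dealing with (\ref{eq:chains}) for the ring $\Lambda$ and the module $A$, evaluated at $X$. By Proposition \ref{prop:simple}(4), the functor $\Ac_j$ is a direct sum of functors $L_\nu$ of level $\ell(A)-j$. By Proposition \ref{prop:simple}(2), none of them is a subquotient of $C_{j+1}$. Hence $\Ac_j\cap\partial C_{j+1}=0$.

\medskip\noindent\emph{Case 2: $\psi$ is not bijective.} Put $X_0=\ker\psi$ and $Y_0=\im\psi$. The group $X_0\otimes A$ preserves the degrees, and $X\otimes A$ preserves their cosets modulo $Y_0\otimes B$. After decomposing $\Vc$ we may assume that $X_0\otimes A$ acts by one character $\xi:A\to X_0^\vee$, and that all the degrees which occur have the same image $\bar y\in(Y/Y_0)\otimes B$.

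Put $A_1=\ker\xi$ and $B_1=\im\bar y$. Then $(X/X_0)\otimes A_1$ acts on $\Vc$, and the degrees reduced modulo $B_1$ lie in $Y_0\otimes(B/B_1)$. This makes $\Vc$ into a smaller system, with the maps
\[
X/X_0\to Y_0,\qquad A_1\to B/B_1.
\]
We have $\Vc(B')=0$ unless $B'\supseteq B_1$, so the two systems have the same chains. A character $\eta$ occurring in $\Vc(B')$ lifts the restriction of $\xi$, so $\ker\eta\subseteq A_1$. Thus $\eta$ is injective if and only if it is injective on $A_1\cap\varphi^{-1}B'$. The allowable chains are therefore the same as well, and the induction hypothesis applies.

\medskip\noindent\emph{Case 3: $\varphi$ is not bijective.} Put $A_0=\ker\varphi$ and $E=\im\varphi$. As before, we may assume that $X\otimes A_0$ acts by one character $\xi:A_0\to X^\vee$, and that all the degrees which occur have the same image $\bar y:Y^*\to B/E$. Every character $\eta$ as above extends $\xi$. So if $\xi$ is not injective, the only allowable chain is zero.

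If $\bar y$ is not surjective, there is a maximal submodule $T\supseteq E$ of $B$ with $\Vc(T)=\Vc$. For every $B'$ we then have $\Vc(B'\cap T)=\Vc(B')$ and $\varphi^{-1}(B'\cap T)=\varphi^{-1}B'$, so $\Delta(B'\cap T)=\Delta(B')$. By (\ref{eq:homotopy}), every allowable cycle $c$ is the boundary of the allowable chain $\omega_Tc$.

Assume now that $\xi$ is injective and $\bar y$ is surjective. Let $X'$ be the submodule of $X$ with $(X')^\vee=\coker\xi$, and let $Y'$ be the quotient of $Y$ with $(Y')^*=\ker\bar y$. Since $X'\otimes A_0$ acts trivially and $A/A_0\cong E$, the group $X'\otimes E$ acts on $\Vc$. Each degree $y$ restricts to a map $y':(Y')^*\to E$. This gives a smaller system $\Vc'$ on the same space, with the maps
\[
X'\to Y',\qquad 1:E\to E.
\]
For each degree $y$ we have $\im y+E=B$ and $\im y\cap E=\im y'$. So the natural map $E/\im y'\to B/\im y$ is an isomorphism, and it identifies the two complexes of chains,
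\[
\bigoplus_y\Vc_y\otimes\OS(B/\im y)\cong\bigoplus_y\Vc_y\otimes\OS(E/\im y').
\]
Under this identification, for $E'\subseteq E$,
\[
\Vc'(E')=\bigoplus_{B'+E=B,\ B'\cap E=E'}\Vc(B').
\]
Each summand is invariant under $X\otimes\varphi^{-1}B'=X\otimes\varphi^{-1}E'$. On the eigenspace of a character $\eta:\varphi^{-1}E'\to X^\vee$, the group $X'\otimes E'$ acts by the induced map $E'\to\coker\xi$. Since $\xi$ is injective, this map is injective if and only if $\eta$ is. So the allowable chains correspond, and the induction hypothesis applies again.
\end{proof}

We now define the multiplicity spaces of the resolution. Consider families $(s_\iota)$, where $\iota$ runs over the monomorphisms $W\to M$ with semisimple cokernel and $s_\iota\in\St(M/\iota W)$. Write $\partial_Ns$ for the component of $\partial s$ in $\St(M/N)$. Let $K(W,M)$ be the space of the families such that
\begin{equation}\label{eq:K}
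\sum_{\iota:\ \iota W\subseteq N,\ \pi\iota=1}\partial_Ns_\iota=0
\end{equation}
for every submodule $N\supseteq\Rad M$ of length $\ell(W)+1$ and every $\pi\in\Epi(N,W)$. It is a representation of $G_M\times G_W$. For $\lambda=(M,V)$ and $\nu=(W,U)$ put
\[
k(\lambda,\nu)=[K(W,M):\lambda,\nu].
\]

If $M$ has no simple direct summand, then $\Soc M\subseteq\Rad M\subseteq\iota W$ and the conditions (\ref{eq:K}) are empty. If $\ell(M)=\ell(W)$ then $K(W,M)=\CC\Iso(W,M)$. If $\ell(M)=\ell(W)+1$ then $K(W,M)$ is the kernel of the map
\begin{equation}\label{eq:sigma}
\sigma_{W,M}:\CC\Mono(W,M)\to\CC\Epi(M,W),\qquad\iota\mapsto\sum_{\pi\iota=1}\pi.
\end{equation}

\begin{thm}\label{thm:resolution}
For every label $\lambda$ there is an exact sequence
\[
0\to D_{\ell(\lambda)}\to\cdots\to D_1\to D_0\to L_\lambda\to0,\qquad
D_j=\bigoplus_{\ell(\nu)=\ell(\lambda)-j}\Delta_\nu^{\oplus k(\lambda,\nu)},
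\]
in which $D_0=\Delta_\lambda$. Dually, $L_\lambda$ has a coresolution whose $j$-th term is the direct sum of the $\nabla_\nu$ of level $\ell(\lambda)-j$, with multiplicities $k(\lambda^*,\nu^*)$.
\end{thm}

\begin{proof}
Let $\lambda=(M,V)$. Let $\widetilde D_j\subseteq\Ac_j$ consist of the allowable chains whose boundary is allowable. These form a complex of functors on which $G_M$ acts. By Proposition \ref{prop:key} and the exactness of $C_\bullet$, it is exact in positive degrees. Its homology in degree zero is $\Delta_M/(\Delta_M\cap\partial C_1)=L_M$.

It remains to identify the terms. By definition, $\widetilde D_j$ is the kernel of the map
\[
\Ac_j\to\bigoplus_{N,S}F_{N/S}\otimes\St(M/N)
\]
induced by $\partial$, where $M/N$ is semisimple of length $j-1$ and $S$ is a simple submodule of $N$. Let $N'$ be a maximal submodule of $N$. The map $\Delta_{N'}\to F_{N/S}$ is zero if $S\subseteq N'$. Otherwise it is the isomorphism onto $\Delta_{N/S}$ induced by $N'\cong N/S$. We group the summands according to the isomorphism class $W$ of $N'$ and of $N/S$. The map becomes the direct sum, over $W$, of the maps
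\[
\Bigl(\bigoplus_\iota\St(M/\iota W)\Bigr)\otimes_{G_W}\Delta_W\to
\Bigl(\bigoplus_N\bigoplus_{\pi\in\Epi(N,W)}\St(M/N)\Bigr)\otimes_{G_W}\Delta_W
\]
given by the left hand side of (\ref{eq:K}). Tensoring over $\CC G_W$ is exact, so $\widetilde D_j=\bigoplus_WK(W,M)\otimes_{G_W}\Delta_W$. Now apply $\Hom_{G_M}(V,-)$.
\end{proof}

\begin{cor}\label{cor:complete}
The functors $\Delta_\lambda$, $\nabla_\lambda$ and $F_M$ have finite length. Apart from one copy of $L_\lambda$, the composition factors of $\Delta_\lambda$ and of $\nabla_\lambda$ are functors $L_\nu$ with $\ell(\nu)<\ell(\lambda)$. Every simple functor is isomorphic to a unique $L_\lambda$.
\end{cor}

\begin{proof}
The first two statements follow from Theorem \ref{thm:resolution} by induction on the level, together with (\ref{eq:filtration}). Every simple functor is a quotient of some $\CC\Hom_R(R^n,-)\cong F_{R^n}$.
\end{proof}

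\subsection{Dimensions}

A \emph{pair} in $M$ consists of submodules $A\subseteq N\subseteq M$ such that $A$ and $M/N$ are semisimple. It defines an abelian subgroup
\[
\Gamma(A,N)=1+\Hom_R(M/N,A)\subseteq G_M.
\]
For a label $\lambda=(M,V)$ and a simple module $S$, put $q_S=|\End_RS|$ and
\[
\rho_S(\lambda)=\max\bigl\{[A:S]+[M/N:S]\ \big|\ (A,N)\text{ is a pair and }V^{\Gamma(A,N)}\neq0\bigr\},
\]
where $[M:S]$ denotes the composition multiplicity. Note that
\[
[M/\Rad M:S]\leq\rho_S(\lambda)\leq[M:S].
\]
We write $\rank\lambda$ for the rank of $L_\lambda$.

\begin{thm}\label{thm:dim}
For every label $\lambda=(M,V)$ and every $n\geq0$,
\[
\dim L_\lambda(n)=\frac{\dim V}{|G_M|}\,|M|^n\prod_S\prod_{i=0}^{\rho_S(\lambda)-1}\Bigl(1-\frac{q_S^i}{|S|^n}\Bigr),
\]
where $S$ runs over the simple $R$-modules up to isomorphism. Hence $\rank\lambda$ is the least $n$ such that $q_S^{\rho_S(\lambda)}\leq|S|^n$ for all $S$. The modules $L_\lambda(n)$ with $\rank\lambda\leq n$ are the irreducible representations of $\Mat_n(R)$, each appearing once.
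\end{thm}

\begin{proof}
For $P\in\Pc$ put $X=P/\Rad P$ and $n_S=[X^\vee:S]$. The numbers $n_S$ can be any non-negative integers. Put $z_S=|S(P)|=q_S^{n_S}$, so that $z_S=|S|^n$ if $P=R^n$. The group $G_W$ acts freely on the monomorphisms $W\to P^\vee$. Counting them by their restrictions to the socle gives
\begin{equation}\label{eq:dimDelta}
\dim\Delta_{W,U}(P)=\frac{\dim U}{|G_W|}\prod_S\Bigl(z_S^{[W/\Soc W:S]}\prod_{i=0}^{[\Soc W:S]-1}(z_S-q_S^i)\Bigr).
\end{equation}
Every module $W$ in the resolution of $L_\lambda$ embeds in $M$. So $\dim L_\lambda(P)$ is a polynomial $d$ in the variables $z_S$, of degree at most $[M:S]$ in $z_S$, and the coefficient of $\prod z_S^{[M:S]}$ is $\dim V/|G_M|$. Write $\rho_S=\rho_S(\lambda)$. It is enough to show that $d$ is divisible by $z_S^{[M:S]-\rho_S}$ and by $z_S-q_S^i$ for $0\leq i<\rho_S$.

Suppose that $\Delta_{W,U}$ occurs in the resolution. Then $V$ is a quotient of $\bigoplus_\iota\St(M/\iota W)$, and some summand has a non-zero image in $V$. Put $N=\iota W$ for this summand. The group $\Gamma(\Soc N,N)$ acts trivially on $N$ and on $M/N$, hence on the summand. So $[\Soc N:S]+[M/N:S]\leq\rho_S$, that is, $[W/\Soc W:S]\geq[M:S]-\rho_S$. By (\ref{eq:dimDelta}) this gives the first divisibility.

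For the second it suffices to prove that $L_\lambda(P)\neq0$ implies $n_S\geq\rho_S$, since each of the other variables takes infinitely many values. Choose a pair $(A,N)$ which attains $\rho_S$ and put $\Gamma=\Gamma(A,N)$. If $L_\lambda(P)\neq0$ then $L_M(P)^\Gamma\neq0$. So some $\Gamma$-fixed vector $v\in\Delta_M(P)$ has a non-zero image in $\nabla_M(P)$.

Decompose $F_M(P)$ according to the cosets $\bar x\in(M/N)(P)$ and the characters $\eta$ of the translation group $A(P)$. The vector $v$ has a non-zero component for which $\bar x$ is surjective and $\eta$ is injective. An element $1+f$ of $\Gamma$ acts on this component by the scalar $\eta(f\bar x)$, which must be $1$. Let $X_1$ be the smallest submodule of $X$ such that $\bar x\in X_1\otimes_\Lambda(M/N)$. Then $\bar x$ is an isomorphism $X_1^*\to M/N$, so the elements $f\bar x$ fill $X_1\otimes_\Lambda A$. Thus $\eta$ embeds $A$ in $(X/X_1)^\vee$, and $n_S\geq[A:S]+[M/N:S]=\rho_S$.
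\end{proof}

\section{The quiver of $\CC\Mat_n(R)$}

We first compute extensions in the category $\Fc$ of functors of finite length, and then pass to the monoid. By Corollary \ref{cor:complete}, $\Fc$ contains the projective cover $P_\lambda$ of $L_\lambda$. By Proposition \ref{prop:simple}, $P_\lambda$ maps onto $\Delta_\lambda$. Denote the kernel by $\Omega_\lambda$.

\begin{lem}\label{lem:proj}
$\Omega_\lambda$ has a filtration by functors $\Delta_\nu$ with $\ell(\nu)>\ell(\lambda)$. The space $\Ext^i(\Delta_\lambda,\nabla_\mu)$ is one dimensional if $i=0$ and $\lambda=\mu$, and is zero otherwise.
\end{lem}

\begin{proof}
For $F\in\Fc$ let $F^{(j)}$ be the smallest subfunctor such that all the composition factors of $F/F^{(j)}$ have level less than $j$. This construction commutes with direct sums. The dual of (\ref{eq:filtration}) is a descending filtration of $F_M$ whose $j$-th layer is a direct sum of functors $\Delta_\nu$ of level $j$. Such a layer has its top in level $j$ and has no factor of higher level, so this filtration is $F_M^{(j)}$. Now $P_\lambda$ is a summand of some $F_{R^n}$. By the Krull--Schmidt theorem, $P_\lambda^{(j)}/P_\lambda^{(j+1)}$ is a direct sum of functors $\Delta_\nu$ of level $j$. The first non-zero layer has top $L_\lambda$, so it is $\Delta_\lambda$. This proves the first statement.

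It follows that $\Delta_\lambda$ has a projective resolution whose terms in positive degree involve only $P_\nu$ with $\ell(\nu)>\ell(\lambda)$. Hence $\Ext^i(\Delta_\lambda,\nabla_\mu)=0$ if $i>0$ and $\ell(\mu)\leq\ell(\lambda)$. The case $\ell(\mu)\geq\ell(\lambda)$ is dual, and the case $i=0$ is Proposition \ref{prop:simple}(3).
\end{proof}

\begin{thm}\label{thm:ext}
For all labels $\lambda,\mu$ and all $i\geq0$,
\[
\dim\Ext^i(L_\lambda,L_\mu)=\sum_{\nu:\ \ell(\lambda)+\ell(\mu)-2\ell(\nu)=i}k(\lambda,\nu)\,k(\mu^*,\nu^*).
\]
Moreover, $\Ext^i(\Delta_\lambda,L_\mu)$ has dimension $k(\mu^*,\lambda^*)$ if $i=\ell(\mu)-\ell(\lambda)$, and is zero otherwise.
\end{thm}

\begin{proof}
Let $D_\bullet$ be the resolution of $L_\lambda$ and $E^\bullet$ the coresolution of $L_\mu$ from Theorem \ref{thm:resolution}. By Lemma \ref{lem:proj}, the total complex of $\Hom(D_\bullet,E^\bullet)$ computes $\Ext^*(L_\lambda,L_\mu)$. The space $\Hom(D_a,E^b)$ is zero unless $\ell(\lambda)-a=\ell(\mu)-b$. So all the non-zero terms have total degree of the same parity, and the differential vanishes. Counting dimensions gives the formula. The last statement follows in the same way from $\Hom(\Delta_\lambda,E^\bullet)$.
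\end{proof}

Let us spell out the case $i=1$. Extensions occur only between labels $\lambda=(M,V)$ and $\nu=(W,U)$ with $\ell(M)=\ell(W)+1$. Since $\sigma_{W^\vee,M^\vee}$ is the transpose of $\sigma_{W,M}$, we get
\begin{equation}\label{eq:ext1}
\begin{aligned}
\dim\Ext^1(L_\lambda,L_\nu)&=[\ker\sigma_{W,M}:\lambda,\nu],\\
\dim\Ext^1(L_\nu,L_\lambda)&=[\coker\sigma_{W,M}:\lambda,\nu].
\end{aligned}
\end{equation}

To pass to $\Mat_n(R)$ we need to know how the rank changes along an extension. By a \emph{chain ring} we mean a finite commutative local principal ideal ring, such as $\ZZ/p^k\ZZ$.

\begin{lem}\label{lem:rank}
Suppose that $\ell(\lambda)=\ell(\nu)+1$ and that one of the spaces in (\ref{eq:ext1}) is non-zero. Then $\rank\lambda\leq\rank\nu+1$. If $R$ is a chain ring then also $\rank\nu\leq\rank\lambda$.
\end{lem}

\begin{proof}
By duality we may assume that $V\otimes U^*$ occurs in $\CC\Epi(M,W)$. Then it has a non-zero vector fixed by the stabilizer of some epimorphism $\pi$. Put $T=\ker\pi$, a simple module. The stabilizer is isomorphic to $G=\{g\in G_M\mid gT=T\}$, which acts on $W$ through $\pi$. So there are non-zero $G$-maps $f:V\to U$ and $f':U\to V$.

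Let $(A,N)$ be a pair which attains $\rho_S(\lambda)$. The translates of $V^{\Gamma(A,N)}$ span $V$, so after replacing the pair by a translate we may assume that $f$ is non-zero on this subspace. The subgroup $\Gamma(A,N+T)$ of $\Gamma(A,N)$ lies in $G$ and maps onto $\Gamma(\pi A,\pi N)$. Hence the latter has a non-zero fixed vector in $U$. In passing from $A$ to $\pi A$ we lose a copy of $T$ if $T\subseteq A$. In passing from $M/N$ to $W/\pi N$ we lose one if $T\not\subseteq N$. These cannot both happen, so $\rho_S(\lambda)\leq\rho_S(\nu)+1$. The first inequality now follows from Theorem \ref{thm:dim}.

Let $R$ be a chain ring, with simple module $S$. Choose a pair $(A,N)$ in $W$ which attains $\rho_S(\nu)$ and such that $f'$ is non-zero on $U^{\Gamma(A,N)}$. The group $\Gamma(\Soc\pi^{-1}A,\pi^{-1}N)$ lies in $G$ and maps into $\Gamma(A,N)$, so it has a non-zero fixed vector in $V$. Over a chain ring the socle and the top of a module have equal length, so $\ell(\Soc\pi^{-1}A)\geq\ell(A)$. Hence $\rho_S(\lambda)\geq\rho_S(\nu)$.
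\end{proof}

We also need the maps between the functors $\Delta_M$. Let $H(W,M)$ be the space of all $\sum c_\iota\iota\in\CC\Mono(W,M)$ such that
\[
\sum_{\iota\text{ lifts }\kappa}c_\iota=0
\]
for every simple submodule $S\subseteq M$ and every $\kappa\in\Mono(W,M/S)$. Applying Proposition \ref{prop:simple}(3) to $F_M$ and to each $F_{M/S}$ gives
\[
\Hom(\Delta_W,\Delta_M)=H(W,M),
\]
and composition is induced by the composition of monomorphisms. If $\ell(M)=\ell(W)+1$ then $H(W,M)=\ker\sigma_{W,M}$.

\begin{lem}\label{lem:loewy}
The layer $\Rad^j\Delta_\lambda/\Rad^{j+1}\Delta_\lambda$ consists of all the composition factors of $\Delta_\lambda$ of level $\ell(\lambda)-j$. For every $\nu$ we have $\Hom(P_\nu,\Delta_\lambda)=\Hom(\Delta_\nu,\Delta_\lambda)$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:resolution}, $\Rad\Delta_\lambda$ is a quotient of $D_1$. By induction, $\Rad^j\Delta_\lambda$ is a quotient of a direct sum of functors $\Delta_\mu$ of level $\ell(\lambda)-j$. This proves the first statement. A non-zero map $P_\nu\to\Delta_\lambda$ therefore lands in $\Rad^j\Delta_\lambda$ for $j=\ell(\lambda)-\ell(\nu)$. This functor has no factor of level greater than $\ell(\nu)$, so the map kills $\Omega_\nu$ by Lemma \ref{lem:proj}.
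\end{proof}

Let $c_{N,n}\in\CC G_N$ be the sum of the central primitive idempotents of all $V'\in\Irr G_N$ with $\rank(N,V')\leq n$. Theorem \ref{thm:dim} tells us which these are. Define
\[
\IRR_n(W,M)=H(W,M)\Big/\sum_{\ell(W)<\ell(N)<\ell(M)}H(N,M)\,c_{N,n}\,H(W,N).
\]
This is a linear version of the set of irreducible morphisms of an EI-category, which gives the quiver in \cite{MS,Stein}. We can now state the main result.

\begin{thm}\label{thm:quiver}
Let $R$ be a finite ring and let $n\geq1$. The vertices of the quiver of $\CC\Mat_n(R)$ are the labels of rank at most $n$. Let $\lambda=(M,V)$ and $\nu=(W,U)$ be vertices, not both of rank $n$, with $\ell(M)\geq\ell(W)$.
\begin{enumerate}
\item If $\ell(M)=\ell(W)$, no arrow joins $\lambda$ and $\nu$.
\item If $\ell(M)=\ell(W)+1$, there are $[\ker\sigma_{W,M}:\lambda,\nu]$ arrows from $\lambda$ to $\nu$ and $[\coker\sigma_{W,M}:\lambda,\nu]$ arrows from $\nu$ to $\lambda$, where $\sigma_{W,M}$ is the map (\ref{eq:sigma}).
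\item If $\ell(M)\geq\ell(W)+2$ and $\rank\nu<n$, no arrow joins $\lambda$ and $\nu$.
\item If $\ell(M)\geq\ell(W)+2$ and $\rank\nu=n$, there are $[\IRR_n(W,M):\lambda,\nu]$ arrows from $\lambda$ to $\nu$ and $[\IRR_n(W^\vee,M^\vee):\lambda^*,\nu^*]$ arrows from $\nu$ to $\lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\alpha,\beta$ be vertices with $\rank\alpha<n$, and put $Z=\Rad\Delta_\alpha$. We have
\[
\Ext^1_n(L_\alpha(n),L_\beta(n))=\Hom_n((\Rad P_\alpha)(n),L_\beta(n)).
\]
Since $\Rad P_\alpha/\Omega_\alpha=Z$, there is an exact sequence
\begin{equation}\label{eq:three}
0\to\Hom_n(Z(n),L_\beta(n))\to\Ext^1_n(L_\alpha(n),L_\beta(n))\to\Hom_n(\Omega_\alpha(n),L_\beta(n)).
\end{equation}
For every $\mu$ we have $\Hom(\Omega_\alpha,L_\mu)=\Ext^1(\Delta_\alpha,L_\mu)$. By Theorem \ref{thm:ext}, this space is zero unless $\ell(\mu)=\ell(\alpha)+1$, and in that case it has the dimension of $\Ext^1(L_\alpha,L_\mu)$. By Lemma \ref{lem:rank}, all the simple quotients of $\Omega_\alpha$ have rank at most $n$. So by Lemma \ref{lem:eval} the last term of (\ref{eq:three}) is $\Ext^1(\Delta_\alpha,L_\beta)$.

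\medskip\noindent\emph{Case 1: $\ell(\beta)\geq\ell(\alpha)$.} The first term of (\ref{eq:three}) is zero. Hence the number of arrows from $\alpha$ to $\beta$ is at most $\dim\Ext^1(L_\alpha,L_\beta)$. Equality holds because evaluation is injective on $\Hom(\Rad P_\alpha,L_\beta)$.

\medskip\noindent\emph{Case 2: $\ell(\beta)<\ell(\alpha)$.} Now the last term of (\ref{eq:three}) is zero. Call a label $\mu$ \emph{intermediate} if $\rank\mu\leq n$ and $\ell(\beta)<\ell(\mu)<\ell(\alpha)$. Let $Z'\subseteq Z$ be the sum of the images of all maps $\Delta_\mu\to\Delta_\alpha$ with $\mu$ intermediate. The top of $\Delta_\mu(n)$ is $L_\mu(n)$, so every map $Z(n)\to L_\beta(n)$ kills $Z'(n)$.

By Lemma \ref{lem:loewy}, $Z/Z'$ has no intermediate composition factor. So $(Z/Z')(n)$ is a quotient of $(\Rad^j\Delta_\alpha)(n)$, where $j=\ell(\alpha)-\ell(\beta)$. By the same lemma, all its factors $L_\beta(n)$ lie in its top. Hence the number of arrows from $\alpha$ to $\beta$ is
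\[
[Z/Z':L_\beta]=\dim\bigl(\Hom(P_\beta,\Delta_\alpha)/\Hom(P_\beta,Z')\bigr).
\]
By projectivity, $\Hom(P_\beta,Z')$ is spanned by the maps which factor through an intermediate $\Delta_\mu$. Lemma \ref{lem:loewy} allows us to replace $P_\beta$ by $\Delta_\beta$ throughout. So for $\alpha=\lambda$ and $\beta=\nu$ the number is $[\IRR_n(W,M):\lambda,\nu]$.

\medskip
Duality reverses the arrows and preserves ranks and levels, so it gives corresponding statements about the arrows which end at $\alpha$. Suppose that $\rank\nu<n$, or that the two levels are equal. Case 1 and its dual show that the arrows in both directions are counted by $\Ext^1$ in $\Fc$, and we conclude by Theorem \ref{thm:ext} and (\ref{eq:ext1}). Otherwise $\rank\lambda<n$ and $\ell(M)>\ell(W)$, so Case 2 and its dual apply. This proves (4). It also completes (2), because $\IRR_n(W,M)=\ker\sigma_{W,M}$ when the lengths differ by one.
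\end{proof}

Note that in (2) the map $\sigma_{W,M}$ is zero unless $W$ is isomorphic to a direct summand of $M$. When it is zero, the arrows are given by the permutation modules $\CC\Mono(W,M)$ and $\CC\Epi(M,W)$.

\begin{example}
Arrows of type (4) do occur. Let
\[
R=\FF_q[x,y,z]/(xy,\,xz,\,yz,\,x^2-y^2,\,x^2-z^2),
\]
let $J$ be its radical, and take $M=R$ and $W=(x,y)$. These modules have lengths $5$ and $3$. With the trivial representations they give labels $\lambda$ and $\nu$ of ranks $2$ and $3$. The socle $J^2$ of $M$ is simple, so $H(W,M)=\CC\Mono(W,M)$. The only submodule of $M$ of length $4$ is $J$, and multiplication by the elements of $1+J$ induces the whole normal subgroup $\Gamma(J^2,J^2)$ of $G_J$. So every constituent of $H(J,M)^{G_M}$ gives a label of rank $4$, and $H(J,M)^{G_M}c_{J,3}=0$. Hence the quiver of $\CC\Mat_3(R)$ has an arrow from $\lambda$ to $\nu$.
\end{example}

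\section{Other invariants of $\CC\Mat_n(R)$}\label{sec:other}

The ring $R$ is still an arbitrary finite ring.

\subsection{The Cartan matrix}

For $\lambda=(M,V)$ and $\nu=(W,U)$ put $h(\lambda,\nu)=[H(W,M):\lambda,\nu]$. By Lemma \ref{lem:loewy}, this is the multiplicity of $L_\nu$ in $\Delta_\lambda$.

\begin{thm}
Let $\lambda$ and $\mu$ be any labels of rank at most $n$. The multiplicity of $L_\mu(n)$ in the projective cover of $L_\lambda(n)$ is
\[
\sum_\nu h(\nu^*,\lambda^*)\,h(\nu,\mu),
\]
where $\nu$ runs over the labels whose module can be generated by $n$ elements.
\end{thm}

\begin{proof}
The required number is $[P_\lambda:L_\mu]$. By Lemma \ref{lem:proj}, $P_\lambda$ is filtered by functors $\Delta_\nu$, and the number of times that $\Delta_\nu$ occurs is
\[
\dim\Hom(P_\lambda,\nabla_\nu)=[\nabla_\nu:L_\lambda]=h(\nu^*,\lambda^*).
\]
If this is non-zero then $\nabla_\nu(n)\neq0$, so the module of $\nu$ can be generated by $n$ elements.
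\end{proof}

\subsection{Higher Ext groups}

\begin{prop}
If $n\geq\ell(\lambda)+i$ and $\rank\mu\leq n$, then $\dim\Ext^i_n(L_\lambda(n),L_\mu(n))$ is given by the formula of Theorem \ref{thm:ext}.
\end{prop}

\begin{proof}
By Theorem \ref{thm:ext}, the terms of degree at most $i$ in the minimal projective resolution of $L_\lambda$ involve only labels of level at most $\ell(\lambda)+i$. By Theorem \ref{thm:dim}, the rank of a label is at most its level. So by Lemma \ref{lem:eval} these terms evaluate to the corresponding terms of the minimal projective resolution of $L_\lambda(n)$.
\end{proof}

\section{Quivers over local and commutative rings}\label{sec:local}

\subsection{Local rings and their products}

Let $R$ be a finite local ring, not necessarily commutative, with residue field $\FF_q$. There is one simple module $S$, and $\rank\lambda=\rho_S(\lambda)$. Every idempotent of $\Mat_r(R)$ other than the identity factors through $R^{r-1}$. So by the Munn--Ponizovski theorem \cite[Chapter 5]{SteinbergBook}, the map
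\[
\lambda\mapsto\Theta_\lambda=L_\lambda(r)
\]
is a bijection from the labels of rank $r$ to $\Irr\GL_r(R)$, and the non-invertible matrices act on $\Theta_\lambda$ as zero. For $\lambda=(M,V)$ of rank $r\leq n$, Theorem \ref{thm:dim} takes the form
\[
\dim L_\lambda(n)=\dim\Theta_\lambda\cdot\binom{n}{r}_{\!q}\,q^{(\ell(M)-r)(n-r)},
\]
where $\binom{n}{r}_q$ is the Gaussian binomial coefficient.

An \emph{atom} is a non-invertible matrix which is not a product of two non-invertible matrices. Let $\mathrm{At}_n$ be the set of atoms of $\Mat_n(R)$, on which $\GL_n(R)\times\GL_n(R)$ acts by $a\mapsto gah^{-1}$. The arrows which are missing from Theorem \ref{thm:quiver} now follow from a standard argument.

\begin{prop}\label{prop:top}
Let $R$ be local and let $\lambda,\mu$ have rank $n$. The number of arrows from $\lambda$ to $\mu$ in the quiver of $\CC\Mat_n(R)$ is the multiplicity of $\Theta_\mu\otimes\Theta_\lambda^*$ in $\CC\mathrm{At}_n$.
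\end{prop}

\begin{proof}
Put $G=\GL_n(R)$ and let $I$ be the span of the non-invertible matrices. The projective module $\CC\Mat_n(R)\otimes_G\Theta_\lambda$ maps onto $\Theta_\lambda$ with kernel $I\otimes_G\Theta_\lambda$. Since $I$ annihilates $\Theta_\mu$, we get
\[
\Ext^1_n(\Theta_\lambda,\Theta_\mu)=\Hom_G\bigl((I/I^2)\otimes_G\Theta_\lambda,\Theta_\mu\bigr).
\]
The atoms form a basis of $I/I^2$.
\end{proof}

Theorem \ref{thm:quiver} and Proposition \ref{prop:top} give the whole quiver for every local ring and every $n$. The algebra $\CC\Mat_n(R_1\times R_2)$ is the tensor product of $\CC\Mat_n(R_1)$ and $\CC\Mat_n(R_2)$. By the K\"unneth formula, its quiver is the Cartesian product of their quivers. A finite commutative ring is a product of local rings, so this gives the quiver for every finite commutative ring.

\subsection{Chain rings}

Let $R$ be a chain ring of length $k\geq2$ whose maximal ideal is generated by $t$. Its modules correspond to the Young diagrams with rows of length at most $k$, a row of length $a$ standing for a summand $R/t^aR$. A module embeds in another, or is a quotient of it, exactly when its diagram is contained in that of the other.

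\begin{thm}\label{thm:chain}
The quiver of $\CC\Mat_n(R)$ is as follows.
\begin{enumerate}
\item Two vertices which are not both of rank $n$ can be joined only if their Young diagrams differ by one box. The numbers of arrows are then those of Theorem \ref{thm:quiver}(2).
\item The arrows between vertices of rank $n$ are those of Proposition \ref{prop:top}, where $\mathrm{At}_n$ is the double coset of $\diag(1,\ldots,1,t)$.
\end{enumerate}
The ranks of the two ends of an arrow differ by at most one.
\end{thm}

\begin{proof}
By Lemma \ref{lem:rank}, two simple functors with a non-split extension have ranks which differ by at most one. So if $\rank\alpha<n$, Lemma \ref{lem:eval} applies to $\Rad P_\alpha$, and all the arrows which start at $\alpha$ are given by (\ref{eq:ext1}). Together with duality, this proves (1) and the last statement.

By the Smith normal form, every non-invertible matrix is a product of matrices from the double coset of $\diag(1,\ldots,1,t)$. This double coset consists of the matrices whose cokernel has length one. Suppose that $ab$ lies in it and that $a$ is not invertible. Then $\im ab=\im a$, so $a$ also lies in it and $\im b+\ker a=R^n$. Since $k\geq2$ we have $\ker a\subseteq tR^n$, and hence $b$ is invertible. This proves (2).
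\end{proof}

\begin{example}
Let $R=\ZZ/4\ZZ$ and $n=2$. The labels of rank at most $2$ and the dimensions given by Theorem \ref{thm:dim} are as follows.
\begin{center}
\begin{tabular}{llcl}
diagram of $M$ & $V$ & rank & $\dim L_{M,V}(2)$\\ \hline
$\emptyset$ & trivial & $0$ & $1$\\
$[1]$ & trivial & $1$ & $3$\\
$[2]$ & sign & $1$ & $6$\\
$[2]$ & trivial & $2$ & $3$\\
$[1,1]$ & all three & $2$ & $1,1,2$\\
$[2,1]$ & two of the five & $2$ & $3,6$\\
$[2,2]$ & eight of the fourteen & $2$ & $1,1,2,2,2,2,3,3$
\end{tabular}
\end{center}
For $[2,1]$ the group $G_M$ is dihedral of order $8$, and the condition is that neither of its Klein four-subgroups has a non-zero fixed vector in $V$. For $[2,2]$ the characters of the subgroup $1+2\Mat_2(R)$ are indexed by $\Mat_2(\FF_2)$ through the trace form, and the condition is that $V$ lies over an invertible matrix. The squares of the fourteen dimensions of rank $2$ add up to $96=|\GL_2(R)|$, as they must.

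The map $\sigma_{W,M}$ is invertible for the diagrams $\emptyset\subset[1]$ and $[1]\subset[1,1]$. For $[1]\subset[2]$ it is the zero map between two trivial one dimensional representations. For $[2]\subset[2,1]$, its restriction to the sign component of $G_W$ has the invertible matrix $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. So the only arrows which meet a vertex of rank less than $2$ are
\[
([1],\text{trivial})\ \rightleftarrows\ ([2],\text{trivial}).
\]
The other arrows come from the permutation module on the $72$ atoms.
\end{example}

\begin{thebibliography}{10}

\bibitem{BT}
Serge Bouc and Jacques Th\'evenaz.
\newblock The algebra of Boolean matrices, correspondence functors, and simplicity.
\newblock {\em J. Comb. Algebra}, 4, 2020. arXiv:1902.05422.

\bibitem{CPS}
Edward Cline, Brian Parshall, and Leonard Scott.
\newblock Abstract Kazhdan--Lusztig theories.
\newblock {\em Tohoku Math. J. (2)}, 45:511--534, 1993.

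\bibitem{DG}
Aur\'elien Djament and Thomas Gaujal.
\newblock Repr\'esentations g\'en\'eriques des groupes lin\'eaires finis en in\'egale caract\'eristique.
\newblock Preprint.

\bibitem{DTV}
Aur\'elien Djament, Antoine Touz\'e, and Christine Vespa.
\newblock D\'ecompositions \`a la Steinberg sur une cat\'egorie additive.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 56, 2023.

\bibitem{GM}
Mark Goresky and Robert MacPherson.
\newblock Intersection homology theory.
\newblock {\em Topology}, 19:135--162, 1980.

\bibitem{Green}
J.~A. Green.
\newblock {\em Polynomial representations of $\GL_n$}, volume 830 of {\em Lecture Notes in Mathematics}.
\newblock Springer, 1980.

\bibitem{GH}
Shamgar Gurevich and Roger Howe.
\newblock Rank and duality in representation theory.
\newblock {\em Jpn. J. Math.}, 15, 2020.

\bibitem{Kovacs}
L.~G. Kov\'acs.
\newblock Semigroup algebras of the full matrix semigroup over a finite field.
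\newblock {\em Proc. Amer. Math. Soc.}, 116:911--919, 1992.

\bibitem{Kuhn}
Nicholas~J. Kuhn.
\newblock Generic representation theory of finite fields in nondescribing characteristic.
\newblock {\em Adv. Math.}, 272:598--610, 2015.

\bibitem{MS}
Stuart Margolis and Benjamin Steinberg.
\newblock Quivers of monoids with basic algebras.
\newblock {\em Compos. Math.}, 148(5):1516--1560, 2012.

\bibitem{OP}
Jan Okni\'nski and Mohan~S. Putcha.
\newblock Complex representations of matrix semigroups.
\newblock {\em Trans. Amer. Math. Soc.}, 323:563--581, 1991.

\bibitem{OS}
Peter Orlik and Louis Solomon.
\newblock Combinatorics and topology of complements of hyperplanes.
\newblock {\em Invent. Math.}, 56:167--189, 1980.

\bibitem{SS}
M.~H. Shahzamanian and Benjamin Steinberg.
\newblock The quiver of an affine monoid.
\newblock {\em Comm. Algebra}, 49(12):5329--5341, 2021.

\bibitem{Stein}
Itamar Stein.
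\newblock The representation theory of the monoid of all partial functions on a set and related monoids as EI-category algebras.
\newblock {\em J. Algebra}, 450:549--569, 2016. arXiv:1502.05794.

\bibitem{SteinWreath}
Itamar Stein.
\newblock The representation theory of the wreath product of a finite group with the monoid of all partial functions on a finite set as an EI-category algebra.
\newblock arXiv:2606.25677, 2026.

\bibitem{SteinbergBook}
Benjamin Steinberg.
\newblock {\em Representation theory of finite monoids}.
\newblock Universitext. Springer, 2016.

\bibitem{SteinbergDet}
Benjamin Steinberg.
\newblock Factoring the Dedekind--Frobenius determinant of a semigroup.
\newblock {\em J. Algebra}, 605:1--36, 2022.

\end{thebibliography}

\end{document}
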